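# A short proof of the Asakura–Nemoto congruences and of Nemoto's vanishing conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Nemoto's congruences for generalized $p$-adic hypergeometric functions of logarithmic type. It rests on one observation: modulo $p^n$, multiplication by a series whose derivative vanishes commutes with every Lipschitz function of $t\,d/dt$. The same observation proves Dwork's congruences. We then prove Nemoto's conjecture that the function with parameters $(i/N,\,j/N;\,(i+j)/N)$ vanishes at $t=1$. Nemoto had proved the case $i+j=N$ using $p$-adic regulators.

## 1. Statements and previous work

### Notation

Let $p$ be a prime, $W=W(\overline{\mathbb F}_p)$, $\mathbb N=\{0,1,2,\dots\}$ and $\theta=t\,d/dt$. For a power series $Y$, let $Y_{<M}$ be its part of degree less than $M$. Congruences between series are coefficientwise.

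For $x\in\mathbb Z_p$ write $-x=\sum_{k\ge0}[x]_kp^k$ with digits $0\le[x]_k<p$. The Dwork prime $x'=(x+[x]_0)/p$ shifts these digits, and $x^{(k)}$ is its $k$-th iterate. Note that $1'=1$ and $[1]_k=p-1$.

Fix integers $0\le q<s$ and parameters $a_1,\dots,a_s,b_1,\dots,b_s\in\mathbb Z_p$ with $b_j=1$ for $j>q$. Dwork's conditions, imposed for every $k\ge0$ and $1\le j\le q$, are:

1. $b_j^{(k)}$ is a unit, that is, $[b_j]_k\neq0$.
2. The $(j+1)$-th smallest of $[a_1]_k,\dots,[a_s]_k$ is less than the $j$-th smallest of $[b_1]_k,\dots,[b_q]_k$.

We need slightly less. Call the parameters **admissible** if condition 1 holds for every $k$, and condition 2 holds for every $k$ such that no $a_i^{(k)}$ is zero. Admissibility passes to the primed parameters $a_i',b_i'$, and it implies $b_j\notin\mathbb Z_{\le0}$. Put
$$F(t)=\sum_{m\ge0}C_mt^m,\qquad C_m=\prod_{i=1}^s\frac{(a_i)_m}{(b_i)_m},\qquad (x)_m=x(x+1)\cdots(x+m-1).$$
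A superscript $(k)$, as in $F^{(k)}$, means that the object is formed from the parameters $a_i^{(k)},b_i^{(k)}$.

Let $\tilde\psi$ be the continuous function on $\mathbb Z_p$ with $\tilde\psi(a)=\sum_{0<k<a,\ p\nmid k}1/k$ for positive integers $a$ [A, §2.2]. The difference $\tilde\psi(x+1)-\tilde\psi(x)$ is $1/x$ if $x$ is a unit and $0$ otherwise, and $\tilde\psi(0)=\tilde\psi(1)=0$. For $c\in1+pW$ put
$$\delta=\sum_{i=1}^s\bigl(\tilde\psi(a_i)-\tilde\psi(b_i)\bigr),\qquad
G(t)=\delta-\frac{\log c}{p}+\int_0^t\bigl(F(t)-F^{(1)}(ct^p)\bigr)\frac{dt}t .$$
The $p$-adic hypergeometric function of logarithmic type is $\mathscr F=G/F$. This is the definition in [N1]. There $\delta$ is written using $\psi_p=\tilde\psi-\gamma_p$, and the Euler constants $\gamma_p$ cancel.

### Results

**Theorem A.** *For admissible parameters and $c\in1+pW$, we have $G\in W[[t]]$. If $p$ is odd, or if $p=2$ and $c\in1+4W$, then*
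$$\frac GF\equiv\frac{G_{<p^n}}{F_{<p^n}}\pmod{p^n}\qquad\text{for all }n\ge1 .$$
*If $p=2$ and $c\in 1+2W$ is arbitrary, the congruence holds modulo $2^{n-1}$.*

This contains Nemoto's main theorem [N1, Theorem 1.1], which also assumes that the parameters are rational and that $a_i\notin\mathbb Z_{\le0}$.

**Theorem B.** *Let $a,b\in\mathbb Z_p$ satisfy $[a]_k\ge1$, $[b]_k\ge1$ and $[a]_k+[b]_k\le p-1$ for all $k$. Take $F={}_2F_1(a,b;a+b;t)$ and $c=1$. For every $n\ge1$, the number $F_{<p^n}(1)$ is a unit and $G_{<p^n}(1)\equiv0\pmod{p^n}$. Hence*
$$\mathscr F(1):=\lim_{n\to\infty}\frac{G_{<p^n}(1)}{F_{<p^n}(1)}=0 .$$

If $N\mid p-1$ and $0<i<N$, then every digit $[i/N]_k$ equals $i(p-1)/N$. So Theorem B applies to $a=i/N$ and $b=j/N$ whenever $i,j\ge1$ and $i+j\le N$. This proves [N1, Conjecture 1.2].

### Previous work

Asakura [A] proved the congruence when all $b_j=1$. Nemoto [N1, §4] extended it to general $b_j$ and shortened the argument. His is the simplest proof I know of. It assumes Dwork's congruences [D1, D2] and has four steps, the first three of which rely on lemmas or proofs in [A]:

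- a reduction to $c=1$, using congruences for all higher derivatives of $F$;
- a proof that the ratio of the coefficients of $G$ and $F$ is Lipschitz, by expansions modulo $p^{2n}$ and a case analysis;
- congruences for convolution sums of the $C_m$ restricted to residue classes;
- a descent through the moduli $p^n,p^{n-1},\dots,1$ of these classes.

The same method is used again in the recent paper [N2].

Wang [W, §3] isolated the role of the Lipschitz property. Following Asakura's method, he showed that it suffices for such congruences when all $a_i$ are equal and all $b_j=1$. I use his formulation, and also his treatment of $c$ by the binomial theorem.

Nemoto proved his conjecture for $i+j=N$ [N1, Theorem 1.3], using log-crystalline cohomology and $p$-adic regulators of hypergeometric curves. I know of no earlier proof for $i+j<N$.

### What is new

Section 2 proves Theorem A from the same input as Nemoto, namely Dwork's congruences. The convolution sums and the descent are replaced by Lemma 1, whose proof is one identity. The expansions modulo $p^{2n}$ are replaced by an exact product formula. No reduction to $c=1$ is needed.

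Section 3 shows that Lemma 1 also proves Dwork's congruences, so that input need not be assumed. Section 4 deduces Theorem B from Theorem A and a partial fraction expansion.

## 2. Proof of Theorem A

Call a function $f$ on a subset of $\mathbb N$ **Lipschitz** if it takes values in $W$ and $f(m)-f(l)\in(m-l)W$ for all $m,l$ in its domain. Polynomials over $W$ are Lipschitz, and so are sums and products of Lipschitz functions. For $f$ defined on $\mathbb N$, put
$$f(\theta)\sum y_mt^m=\sum f(m)\,y_mt^m .$$
This operator commutes with truncation.

**Lemma 1.** *Let $f:\mathbb N\to W$ be Lipschitz, and let $R,Y\in W[[t]]$ with $\theta R\equiv0\pmod{p^n}$. Then*
$$f(\theta)(RY)\equiv R\cdot f(\theta)Y\pmod{p^n}.$$

*Proof.* Write $R=\sum r_kt^k$ and $Y=\sum y_mt^m$. The difference of the two sides is
$$\sum_{k,m}\bigl(f(m+k)-f(m)\bigr)\,r_k\,y_m\,t^{m+k}.$$
Here $f(m+k)-f(m)\in kW$ and $kr_k\in p^nW$. ∎

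Let $\{x\}_m$ be the product of those factors of $(x)_m$ that are units. The other factors are $px',\,p(x'+1),\dots$, and they occur in positions $[x]_0,\,[x]_0+p,\dots$, counting from $0$. Hence, for $0\le r\le p$,
$$(x)_{pm+r}=\{x\}_{pm+r}\;p^m(x')_m\cdot\begin{cases}p(x'+m)&\text{if }[x]_0<r,\\ 1&\text{otherwise.}\end{cases}\tag{1}$$

Put $\varepsilon=2$ if $p=2$ and $c\notin1+4W$, and $\varepsilon=1$ otherwise.

**Lemma 2.** *We have $G=g(\theta)F$ for a function $g:\mathbb N\to W$ such that $\varepsilon g$ is Lipschitz.*

*Proof.* For $m\in p\mathbb N$ put
$$U(m)=\prod_{i=1}^s\frac{\{b_i\}_m}{\{a_i\}_m},\qquad V(m)=\frac{1-U(m)}m,\qquad E(m)=\frac{c^{m/p}-1}m,$$
with $V(0)=\delta$ and $E(0)=p^{-1}\log c$. By (1), $C^{(1)}_{m/p}=U(m)C_m$. So $G=g(\theta)F$, where
$$g(m)=\frac1m\quad(p\nmid m),\qquad\quad g(m)=V(m)-U(m)E(m)\quad(p\mid m).$$
The Lipschitz property can be checked on each residue class modulo $p$ separately, and it is clear on the nonzero classes. It remains to show that $U$, $V$ and $\varepsilon E$ are Lipschitz on $p\mathbb N$, and that $E$ takes values in $W$.

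*The functions $U$ and $V$.* For fixed $m$, the numbers $U(m)$ and $V(m)$ are defined for all parameters in $\mathbb Z_p^{2s}$, admissible or not, and depend continuously on them. A pointwise limit of Lipschitz functions is Lipschitz. So we may assume that all the parameters are positive integers.

For a positive integer $a$ we have $\{1\}_{a-1}\{a\}_m=\{1\}_{m+a-1}=\{1\}_m\{m+1\}_{a-1}$. For $p\mid m$ this says
$$\frac{\{a\}_m}{\{1\}_m}=P_a(m),\qquad P_a(x)=\prod_{0<k<a,\ p\nmid k}\Bigl(1+\frac xk\Bigr)\in1+\tilde\psi(a)x+x^2\mathbb Z_p[x].$$
Thus $U$ is given on $p\mathbb N$ by the power series $P=\prod_iP_{b_i}/P_{a_i}\in1-\delta x+x^2\mathbb Z_p[[x]]$. Likewise $V$ is given by $(1-P)/x\in\mathbb Z_p[[x]]$, including at $m=0$. Every element of $\mathbb Z_p[[x]]$ defines a Lipschitz function on $p\mathbb N$.

*The function $E$.* Write $c=1+pw$. Then
$$E(m)=\sum_{k\ge1}\frac{w^k}{k!}\prod_{j=1}^{k-1}(m-jp).$$
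For $m>0$ this is the binomial theorem, and for $m=0$ it is the series for $p^{-1}\log c$. Each factor $m-jp$ is divisible by $p$, and $v_p(k!)\le\lfloor (k-1)/(p-1)\rfloor$. So every term lies in $W$.

The first term is constant. When $m$ is replaced by $l\in p\mathbb N$, the term of index $k\ge2$ changes by a multiple of $(m-l)\,w^kp^{k-2}/k!$. The same bound on $v_p(k!)$ gives $\varepsilon w^kp^{k-2}/k!\in W$. Hence $\varepsilon E$ is Lipschitz. ∎

Put $R_n=F/F_{<p^n}$ for $n\ge0$. Dwork's congruences ([D2]; see [N1, Theorem 2.1]) take the following form. We prove them for all admissible parameters in Section 3.

**Proposition 3 (Dwork).** *We have $F\in\mathbb Z_p[[t]]$, and $R_n(t)\equiv R^{(1)}_{n-1}(t^p)\pmod{p^n}$ for all $n\ge1$.*

*Proof of Theorem A.* Since $\theta\bigl(S(t^p)\bigr)=p\,(\theta S)(t^p)$ for every series $S$, Proposition 3 gives
$$\theta R_n\equiv0\pmod{p^n}$$
by induction on $n$, the case $n=0$ being trivial. By Lemma 2, $G\in W[[t]]$. Lemma 1 with $f=\varepsilon g$ gives
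$$\varepsilon G=\varepsilon g(\theta)\bigl(R_nF_{<p^n}\bigr)\equiv R_n\cdot\varepsilon g(\theta)F_{<p^n}=\varepsilon F\,\frac{G_{<p^n}}{F_{<p^n}}\pmod{p^n}.$$
Divide by $\varepsilon$ and by $F$, which is a unit of $W[[t]]$. ∎

## 3. Dwork's congruences from Lemma 1

We prove Proposition 3 using only Lemma 1 and formula (1). Put
$$B(m)=\prod_{j\le q}(b_j+m),\qquad H_m=\frac{C_m}{B(m)}=\frac{\prod_{i\le s}(a_i)_m}{(1)_m^{\,s-q}\prod_{j\le q}(b_j)_{m+1}},\qquad H=\sum_{m\ge0} H_mt^m .$$
Then $F=B(\theta)H$, and $H_0$ is a unit by condition 1.

If some $a_i$ is zero, then $F=F^{(1)}=1$ and $H=H_0$, so Proposition 3 and the assertions of Steps 2 and 3 below are trivial. In each step we may therefore assume that condition 2 holds for $k=0$.

**Step 1: a recursion.** We claim that for each $0\le r<p$ there are $\kappa_r\in\mathbb Z_p$ and a Lipschitz function $f_r:\mathbb N\to\mathbb Z_p$ such that
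$$H_{pm+r}=\kappa_r\,C^{(1)}_m+p\,f_r(m)\,H^{(1)}_m\qquad(m\ge0).\tag{2}$$

Let $I=\{i:[a_i]_0<r\}$ and $J=\{j\le q:[b_j]_0\le r\}$. By (1),
$$H_{pm+r}=u(pm+r)\,C_m^{(1)}\,\frac{\prod_{i\in I}p(a_i'+m)}{\prod_{j\in J}p(b_j'+m)},\qquad
u(m)=\frac{\prod_{i\le s}\{a_i\}_m}{\{1\}_m^{\,s-q}\prod_{j\le q}\{b_j\}_{m+1}} .$$
The function $u$ is Lipschitz. Indeed, modulo $p^k$, replacing $m$ by $m+p^k$ multiplies each of its $s$ upper and $s$ lower factors by the product of all units of $\mathbb Z/p^k\mathbb Z$.

If $I=J=\emptyset$, then (2) holds with
$$\kappa_r=u(r),\qquad f_r(m)=\frac{u(pm+r)-u(r)}p\,B^{(1)}(m).$$
Otherwise $|I|>|J|$. This is clear if $J$ is empty, and it follows from condition 2 with $j=|J|$ if not. Then (2) holds with
$$\kappa_r=0,\qquad f_r(m)=p^{|I|-|J|-1}\,u(pm+r)\prod_{i\in I}(a_i'+m)\prod_{j\le q,\ j\notin J}(b_j'+m).$$

**Step 2: integrality.** We have $C^{(1)}_m=B^{(1)}(m)H^{(1)}_m$, and $m<pm+r$ unless $m=r=0$. So (2) gives $H_l\in\mathbb Z_p$ by induction on $l$, for all admissible parameters at once. Hence $H$, $F$ and $R_n$ lie in $\mathbb Z_p[[t]]$.

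**Step 3: the congruence.** We prove by induction on $n$, again for all admissible parameters at once, that
$$\theta R_n\equiv0\quad\text{and}\quad H\equiv R_n\,H_{<p^n}\pmod{p^n}.\tag{3}$$
This is trivial for $n=0$. Let $n\ge1$, and put $S=R^{(1)}_{n-1}$ and $M=p^{n-1}$. By (2),
$$H(t)=\sum_{r=0}^{p-1}t^r\,Y_r(t^p),\qquad Y_r=\kappa_rF^{(1)}+p\,f_r(\theta)H^{(1)} .$$
By definition, $F^{(1)}=S\,F^{(1)}_{<M}$. The induction hypothesis and Lemma 1 give
$$f_r(\theta)H^{(1)}\equiv S\cdot f_r(\theta)H^{(1)}_{<M}\pmod{p^{n-1}}.$$
Thus $Y_r\equiv S\cdot(Y_r)_{<M}\pmod{p^n}$ for each $r$, and so
$$H\equiv S(t^p)\,H_{<p^n}\pmod{p^n}.$$
Also $\theta\bigl(S(t^p)\bigr)=p\,(\theta S)(t^p)\equiv0\pmod{p^n}$. Applying $B(\theta)$ and Lemma 1, we obtain $F\equiv S(t^p)F_{<p^n}$, that is,
$$R_n\equiv S(t^p)\pmod{p^n}.$$
This proves both (3) and Proposition 3. ∎

## 4. Proof of Theorem B

We approximate $F$ by terminating series, in the spirit of the evaluation of Dwork's ratio at $t=1$ by Koblitz and Diamond (see [Di]). Here $s=2$, $q=1$ and $c=1$. The hypothesis forces $p$ to be odd. Fix $n\ge1$.

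**Step 1: reduction to polynomials.** For $L\ge1$ let $A=\sum_{k<L}[a]_kp^k$, and consider the parameters $(-A,b;b-A)$. There are no carries, so $[b-A]_k=[-A]_k+[b]_k$ for all $k$. Thus condition 1 holds for all $k$, and condition 2 holds for $k<L$. For $k\ge L$ we have $(-A)^{(k)}=0$. So these parameters are admissible. Their Dwork primes are $(-A_1,b';b'-A_1)$, where $A_1=\lfloor A/p\rfloor$.

As $L\to\infty$, these parameters tend to $(a,b;a+b)$. The numbers $F_{<p^n}(1)$ and $G_{<p^n}(1)$ are finite sums whose terms are continuous in the parameters at that point, because neither $a+b$ nor $(a+b)'$ lies in $\mathbb Z_{\le0}$. So it suffices to prove the two assertions about these numbers for $(-A,b;b-A)$.

From now on $F$, $G$, $C_m$ and $\delta$ refer to these parameters. Then $G$ and all the $F^{(k)}$ are polynomials.

**Step 2: partial fractions.** We use the identity
$$\sum_{m=0}^A\frac{C_m}{x+m}=\frac{A!}{(1-b)_A}\cdot\frac{(1-b+x)_A}{(x)_{A+1}},\tag{4}$$
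a case of the Pfaff–Saalschütz formula. Here $(1-b)_A=(-1)^A(b-A)_A\ne0$. To verify (4), note that both sides vanish at infinity and have at most simple poles, at $x=0,-1,\dots,-A$. The residue of the right side at $x=-m$ is
$$\frac{(-A)_m}{m!}\cdot\frac{(b-A+m)_A}{(b-A)_A}=\frac{(-A)_m}{m!}\cdot\frac{(b)_m}{(b-A)_m}=C_m .$$

Comparing the coefficients of $1/x$ at infinity in (4), and then the constant terms at $x=0$, gives
$$F(1)=\binom{A-b}{A}^{-1},\qquad\quad \sum_{m=1}^A\frac{C_m}m=\sum_{k=1}^A\Bigl(\frac1{k-b}-\frac1k\Bigr).\tag{5}$$
Each ordinary base-$p$ digit of $A-b$ is at least the corresponding digit of $A$. By Lucas's theorem, $\binom{A-b}{A}$ is congruent modulo $p$ to the product of the binomial coefficients of these digits. Hence $F(1)$ is a unit.

**Step 3: $G(1)=0$.** Apply (5) to $F$ and to $F^{(1)}$. This gives
$$G(1)=\delta+\sum_{k=1}^A\Bigl(\frac1{k-b}-\frac1k\Bigr)-\sum_{l=1}^{A_1}\Bigl(\frac1{p(l-b')}-\frac1{pl}\Bigr).$$
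The second sum removes from the first exactly those fractions whose denominators are divisible by $p$. This is clear for the fractions $1/k$. For the others, $p\mid k-b$ means $k=pl-[b]_0$, and then $k-b=p(l-b')$. The range $1\le k\le A$ corresponds to $1\le l\le\lfloor(A+[b]_0)/p\rfloor$, and this bound equals $A_1$ because $[a]_0+[b]_0<p$.

By the difference equation for $\tilde\psi$, the sum of $1/(k-y)$ over those $1\le k\le A$ with $p\nmid k-y$ equals $\tilde\psi(y-A)-\tilde\psi(y)$. Taking $y=b$ and $y=0$, we find
$$G(1)=\delta+\tilde\psi(b-A)-\tilde\psi(b)-\tilde\psi(-A)=0 .$$

**Step 4: truncation.** Theorem A gives the congruence of polynomials
$$F\,G_{<p^n}\equiv G\,F_{<p^n}\pmod{p^n}.$$
Put $t=1$. Since $F(1)$ is a unit and $G(1)=0$, we get $G_{<p^n}(1)\equiv0\pmod{p^n}$.

Finally, iterating Proposition 3 modulo $p$ gives the congruence of polynomials
$$F(t)\equiv F_{<p^n}(t)\,F^{(n)}(t^{p^n})\pmod p.$$
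Putting $t=1$ shows that $F_{<p^n}(1)$ is a unit. ∎

## References

[A] M. Asakura, *New $p$-adic hypergeometric functions and syntomic regulators*, J. Théor. Nombres Bordeaux **35** (2023), 393–451.

[Di] J. Diamond, *Hypergeometric series with a $p$-adic variable*, Pacific J. Math. **94** (1981), no. 2.

[D1] B. Dwork, *$p$-adic cycles*, Publ. Math. IHÉS **37** (1969), 27–115.

[D2] B. Dwork, *On $p$-adic differential equations IV: generalized hypergeometric functions as $p$-adic analytic functions in one variable*, Ann. Sci. École Norm. Sup. (4) **6** (1973), 295–316.

[N1] Y. Nemoto, *On special values of generalized $p$-adic hypergeometric functions of logarithmic type*, arXiv:2509.07895 (2025).

[N2] Y. Nemoto, *On the syntomic regulator of the Hesse cubic curves and $p$-adic hypergeometric functions*, arXiv:2609.10340 (2026).

[W] C.-H. Wang, *Congruence relations for $p$-adic hypergeometric functions $\widehat{\mathscr F}^{(\sigma)}_{a,\dots,a}(t)$ and its transformation formula*, Manuscripta Math.; arXiv:2001.08117.
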